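\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\inc}{\operatorname{inc}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{First-Order Defect Melting on Three-Dimensional Lattices and\\
an Asymptotically Exact Law for the Melting Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kleinert and Jiang estimated melting temperatures by intersecting the low- and high-temperature free energies of lattice defect models. We embed such models, for every Bravais lattice and all stable elastic constants, in a family with one parameter $g$, the weight of a molten cell. For large $g$ we prove that the crystal melts in a first-order transition, at which the Debye--Waller factor drops from nearly one to zero. The intersection formula is asymptotically exact, and we calculate its first correction. For the original models, $g=0$, we prove that a melting temperature exists and bound it on both sides by the elastic constants. No dislocation core energy is assumed.
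\end{abstract}

\maketitle

Since Lindemann's work of 1910 \cite{lindemann}, melting temperatures have been estimated by asking when the thermal vibrations reach a fixed fraction of the atomic spacing. The fraction must be fitted, and the liquid plays no role. Dislocation theories \cite{bps,zaccone} use instead a balance between the energy and the entropy of defect lines, at the price of approximations whose error is unknown.

Kleinert's lattice models \cite{book} put phonons, dislocations and disclinations into a single partition function. Kleinert and Jiang \cite{kj} carried them over to fcc and bcc crystals, and Dietel and Kleinert \cite{dietel} to the triangular lattice. The formula of Ref.~\cite{kj} is reported to match the melting points of eighteen metals to about 12\%. It rests, however, on the assumption that the crossing of two limiting free energies signals a first-order transition. The same crossing occurs in a one-dimensional ladder of rotors, which has no transition at all.

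The rigorous results on such crystals concern temperatures far below melting. Bauerschmidt {\it et al.} \cite{bchmr} proved orientational order in a mesoscopic dislocation model, and Giuliani and Theil \cite{gt} proved positional order in an fcc model with central forces. Both assume a core energy, and neither establishes a molten phase. First-order transitions driven by a large entropy have been proved for Potts models \cite{potts} and for diluted or strongly nonlinear vector spins \cite{csz,es}. The proofs for continuous spins use reflection positivity, which is not available for the elastic energy.

In this letter we turn the intersection formula into a theorem with an error term. We do so by allowing each cell to melt with a weight $g$, which plays the part of the number of Potts states. Reflection positivity is replaced by monotonicity, and the surface tension is obtained by counting constraints.

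We label the sites of a Bravais lattice by $x\in\Z^3$, using primitive vectors $e_1,e_2,e_3$. As in Ref.~\cite{kj}, the displacement is described by its components along the links, $u_i=\vec e_i\cdot\vec u/b^2$, with the length $b$ chosen so that $u_i$ is defined modulo one. The {\em cell} $x$ consists of the sites $x+S$, where $S$ is finite and contains the tetrahedron $\{0,e_1,e_2,e_3\}$. Its strain $(Du)_x$ is a translation-invariant list of $M$ integer linear forms in the displacements of these sites. We require that the forms all vanish precisely when the cell undergoes an infinitesimal rigid motion, and that the first six are the {\em basic} strains
\begin{equation}
\gamma_{ii}=\nabla_iu_i,\qquad \gamma_{ij}=\nabla_iu_j+\nabla_ju_i\quad(i<j),
\end{equation}
where $\nabla_i$ is the forward difference. The energy of a cell is $\frac12X_xQX_x$. Here $X=Du-n$ is the elastic strain, $n$ is the plastic strain, and $Q$ is a positive definite matrix with extreme eigenvalues $q_-\le q_+$.

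For the tetrahedral cell, $M=6$ and $Q$ is an arbitrary stable elastic tensor. The bcc and fcc models of Ref.~\cite{kj} have $M=10$ and $M=21$. We evaluate their trace term without its shift of argument, which does not alter the elastic constants. Their fcc coefficient $\mu(2\xi-1)/8$ is negative for anisotropy $\xi<1/2$, so that the defect sum diverges there. The tetrahedral cell, which is regular in the fcc lattice, has no such restriction.

We sum each $n_x$ over $\Z^M$ and add $g$ times the integral over $\R^M$. Setting $k_B=1$ and dividing by this Gaussian integral, we obtain
\begin{eqnarray}
{\cal Z}_\Lambda&=&\int du\prod_{x\in\Lambda}(g+W_x),\label{Z}\\
W_x&=&\det\Big(\frac Q{2\pi T}\Big)^{1/2}\sum_{n_x\in\Z^M}e^{-X_xQX_x/2T}
=\sum_{\sigma\in\Z^M}e^{-2\pi^2T\sigma Q^{-1}\sigma+2\pi i\sigma\cdot(Du)_x}.\label{W}
\end{eqnarray}
The last expression is the stress representation. The set $\Lambda$ is a cube, and it is {\em clamped}: every site of a cell outside $\Lambda$ is pinned at $u=0$. Expanding the product gives a random set $\omega$ of {\em solid} cells with factors $W_x$. The other cells are {\em molten} and carry no stress. We study the limits
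\begin{equation}
p(T,g)=\lim|\Lambda|^{-1}\log{\cal Z}_\Lambda,\qquad
m_G=\lim\langle\cos2\pi G\cdot u(0)\rangle_\Lambda,\quad G\in\Z^3\setminus\{0\},
\end{equation}
the second being the Debye--Waller factor, and write $s(T)=p(T,0)$.

At high temperature one keeps only $\sigma=0$ and finds $p\approx\log(1+g)$. At low temperature one keeps only the phonons and finds $p\approx s_0$, where
\begin{equation}
s_0=\frac{M-3}2\log\frac{T_0}T,\qquad(2\pi T_0)^{M-3}=e^{-\ell}\det Q,\qquad
\ell=\int\frac{d^3k}{(2\pi)^3}\log\det(D^\dagger QD).\label{s0}
\end{equation}
The two curves meet at $T_0(1+g)^{-2/(M-3)}$. For $M=6$ and cubic constants $\mu,\lambda,\xi$, the change to Cartesian components gives
\begin{equation}
T_0=\frac{b^4\mu^2\xi}\pi\Big(1+\frac{3\lambda}{2\mu\xi}\Big)^{1/3}
\exp\Big[-\frac13\int\frac{d^3k}{(2\pi)^3}\log\det\Phi(k)\Big],
\end{equation}
with $\Phi$ the matrix of force constants. This has the form of the Kleinert--Jiang law. In Ref.~\cite{kj} a six-component stress is combined with the phonons of the larger cells, whereas in (\ref{s0}) both limits belong to one model.

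We shall prove three statements.

\smallskip
(A) {\em For all $g\ge0$, $m_G$ exists, is nonincreasing in $T$ and $g$, and is nondecreasing in $Q$. Let $T_m$ be the supremum of the temperatures at which some $m_G$ is positive. For $g=0$, with positive constants depending only on $D$,}
\begin{equation}
c\,q_-\le T_m\le C\,q_+,\qquad m_G\ge1-C|G|^2T/q_-.\label{A}
\end{equation}

(B) {\em Fix $D$ and $Q$, and let $g$ be large enough. Then $m_G\ge1-C|G|^2T$ for all $T<T_m$, while all $m_G$ vanish for $T>T_m$. The entropy per site jumps at $T_m$ by $\Delta S$, and}
\begin{equation}
T_m=T_0\,g^{-2/(M-3)}\big[1+O(g^{-3/(M-3)})\big],\qquad
\Delta S=\frac{M-3}2+O(T_m^{3/4}).\label{B}
\end{equation}

(C) {\em For $M=6$, as $g\to\infty$,}
\begin{equation}
T_m=\frac{T_0}{[1+g-\zeta+o(1)]^{2/3}},\qquad
\zeta=e^{-\ell}\sqrt{\frac{\det Q}{\det(1-Q\Sigma)}},\qquad
\Sigma=\int\frac{d^3k}{(2\pi)^3}D(D^\dagger QD)^{-1}D^\dagger.\label{C}
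\end{equation}

We first collect correlation inequalities and some lattice geometry. We then show that large interfaces are rare, decide which phase is ordered, and locate the transition. Energies are measured in units of $q_-$ and distances in the maximum norm. We put $d=\diam S$ and $r=2d+4$. Constants $c,C>0$ may depend on $D$ and $Q$.

Two known facts about Gaussians are needed. First, for a lattice ${\cal L}$ and a positive quadratic form $E$, the ratio $\sum_{{\cal L}+t}e^{-E}/\sum_{\cal L}e^{-E}$ does not decrease when ${\cal L}$ is enlarged or $E$ is decreased \cite{rsd}. Second, if a weight $e^{-E(X)/T}$ with $E\ge q|X|^2/2$ is restricted to a closed subgroup of a Euclidean space, then
\begin{equation}
\langle(t,X)^2\rangle\le T|t|^2/q.\label{G}
\end{equation}
Indeed, by Poisson summation no coset has more weight than the subgroup, so $\langle e^{(t,X)}\rangle$ is at most its unrestricted value \cite{ban}.

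Given $\omega$ and an integer force field $f$, the average $\langle\cos2\pi(f,u)\rangle_\omega$ is zero or a ratio of the first kind. Here ${\cal L}$ consists of the integer stresses on $\omega$ that are in equilibrium at the unpinned sites, and $t$ balances $f$. The average is therefore nonnegative, and it increases with $\omega$, with the pinned set and with $Q/T$. By (\ref{W}), the same holds for the odds $\langle W_x\rangle_\omega/g$ that a further cell $x$ is solid. Holley's theorem \cite{grimmett} now shows that $\omega$ satisfies the FKG inequality. It also shows that the law of $\omega$ and all cosine averages increase with $Q/T$, with $1/g$, with the pinned set and with the set of cells present. We call these properties {\em monotonicity}. They give the first sentence of (A).

The law of $\omega$ thus decreases, as $\Lambda$ grows, to a translation-invariant limit $P$. We write $\rho$ for its density of solid cells. This limit is mixing. The probability of an increasing local event, given a distant one, is at least its $P$-value by FKG and at most its value in a clamped cube around it.

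Let ${\cal Z}(A)$ and $Z(A)$ be the integrals of $\prod_{x\in A}(g+W_x)$ and $\prod_{x\in A}W_x$ with no site pinned. Put $W_*=g+W_x(0)$. For a finite set $V$ of sites, let $Y(V)$ be the integral of $\prod_x(g+W_x)/W_*$ with $u=0$ off $V$. For sets of any shape we have
\begin{equation}
{\cal Z}(A)\le e^{p|A|},\qquad Y(V)\le(e^p/W_*)^{|V|}.\label{vol}
\end{equation}
The argument is that of Shearer's inequality \cite{shearer}. Adding a cell $x$ multiplies ${\cal Z}(A)$ by $g+\langle W_x\rangle$. Freeing a site $y$ divides $Y(V)$ by the density of $u(y)$ at zero, which is $\sum_{G\in\Z^3}\langle\cos2\pi G\cdot u(y)\rangle$. By monotonicity both multipliers increase with the set. If a set is built in lexicographic order, each multiplier is at most its limit for the complete lexicographic past. In a large cube almost all multipliers approach this limit. Boundary conditions change the logarithms only by surface terms, so $p$ exists and the two limits are $e^p$ and $e^p/W_*$.

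We turn to the geometry. The identity
\begin{equation}
2\nabla_i\nabla_ju_k=\nabla_i(\nabla_ju_k+\nabla_ku_j)+\nabla_j(\nabla_iu_k+\nabla_ku_i)-\nabla_k(\nabla_iu_j+\nabla_ju_i)\label{rigid}
\end{equation}
shows that four unstrained tetrahedra $y,y+e_1,y+e_2,y+e_3$ move as one rigid body. Hence a local integer form that vanishes on rigid motions is a rational combination of nearby basic strains.

The defect density of a field $\gamma$ of basic strains is $(\inc\gamma)_{ij}=\epsilon_{ikl}\epsilon_{jmn}\nabla_k\nabla_m\tilde\gamma_{ln}$, where $\tilde\gamma_{ii}=\gamma_{ii}$ and $\tilde\gamma_{ij}=\tilde\gamma_{ji}=\gamma_{ij}/2$. It is symmetric, divergence-free, and zero for $\gamma=Du$. For example,
\begin{equation}
(\inc\gamma)_{33}=\nabla_2^2\gamma_{11}+\nabla_1^2\gamma_{22}-\nabla_1\nabla_2\gamma_{12}.\label{inc}
\end{equation}
Its diagonal entries and twice its other entries are integers when $\gamma$ is integer. We call them {\em defect numbers}. We need two versions of the Poincar\'e lemma for fields supported in a box of side $L$.

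\smallskip
(i) If $\gamma$ has values in $\R$ or in $\R/\Z$ and the diagonal of $\inc\gamma$ vanishes, then $\gamma=Dw$ with $w$ supported in the box.

(ii) A real, symmetric, divergence-free $\eta$ equals $\inc\gamma$, where $\gamma$ is supported in the box, is linear in $\eta$, and obeys $|\gamma|\le CL^C|\eta|$ in the $\ell^2$ norm.
\smallskip

To see this, represent fields by generating polynomials, so that $\nabla_i$ becomes multiplication by a variable $a_i$. Setting $a_i=0$ and dividing by $a_i$ are summations along lines. They preserve the box and have norm at most $CL$. For (i), setting $a_1=0$ in (\ref{inc}) shows that $\gamma_{11}=a_1w_1$, and likewise for the other axes. After subtracting $Dw$ we have $a_ia_j\gamma_{ij}=0$, so nothing remains.

For (ii), first let $a\cdot F=0$. Then $a_2F_2+a_3F_3$ vanishes at $a_1=0$, so we can write $F_2=a_3A_1-a_1A_3$ and $F_3=a_1A_2-a_2A_1$. It follows that $F=a\times A$. Applied to each column, this gives $\eta_{ij}=\epsilon_{ikl}a_kA_{lj}$. The symmetry of $\eta$ says that the rows of $A-{\rm tr}A$ are divergence-free, so $A_{lj}-\delta_{lj}{\rm tr}A=\epsilon_{jmn}a_mB_{ln}$. Substituting and symmetrizing in $i,j$ shows that the symmetric part of $B$ serves as $\tilde\gamma$.

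A first consequence is that, at small $T$,
\begin{equation}
0\le s-s_0\le Ce^{-c/T}.\label{ss0}
\end{equation}
For $g=0$, ${\cal Z}_\Lambda$ is the phonon integral $e^{s_0|\Lambda|+o(|\Lambda|)}$ times $\sum e^{-E(n)/T}$. The sum runs over $n$ modulo the strains of integer displacements, and $E(n)$ is the energy minimized over $u$. Let $\eta(n)$ list the defect numbers and, if $M>6$, the values on $n$ of the integer relations tying each further component to the basic ones. These local forms vanish on $Du$, so $E(n)\ge c|\eta(n)|^2$. If $\eta(n)=0$, then $n=Dw$ by (i). This $w$ is integer because $\nabla_iw_i=n_{ii}$. It vanishes at the pinned sites because it has finite support and the cells outside $\Lambda$ are unstrained. Thus $\eta$ separates the terms of the sum, and summing over all integer $\eta$ gives (\ref{ss0}).

The surface tension comes from the following count. Let $\rk A$ be the number of linearly independent strain components in a finite nonempty set $A$ of cells. Let $N_i(A)$ be the number of its maximal runs in the direction $e_i$, and let $A'$ be the set of other cells within distance $r$ of $A$. Then, for each $i$,
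\begin{equation}
\rk A\ge3|A|+2N_i(A)+1,\qquad
\rk(A'\cup A)-\rk A'\le3|A|-2N_i(A).\label{rank}
\end{equation}
For the proof choose a generic vector $\alpha$ with $0<\alpha_i<\alpha_j$ for $j\ne i$. Add the tetrahedra of $A$ in order of decreasing $\alpha\cdot x$. The site $x$ is new when the tetrahedron $x$ is added, so the rank grows by at least three. If $x+e_i\notin A$, the site $x+e_i$ is new too. The rank then grows by at least five, since the only unstrained motion of these two sites is a rotation about the opposite edge. The first tetrahedron gives six. This proves the first inequality.

For the second, start with $A'$ present. When $x$ is added, the earlier tetrahedra within distance two form one body, by (\ref{rigid}). This body contains the sites $x+e_j$, so at most the three components of $u(x)$ are newly constrained. It also contains the sites $x-e_i+e_j$ with $j\neq i$. If $x-e_i\in A'$, that tetrahedron has therefore already fixed two of the three components. Once all the tetrahedra are added, the nonbasic strains add no rank. This proves the second inequality. For a single cell its left side is zero, because (\ref{rigid}) attaches $x-e_1$ to the body through $x-2e_1$.

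Until we return to $g=0$, we take $g$ large and $T$ in the window $\frac14\le ge^{-s_0}\le4$. Thus $T$ is small and $g$ is of order $T^{-(M-3)/2}$. For fixed $A$, the stress representation shows that $Z(A)$ is of order $T^{-(M|A|-\rk A)/2}$. Reversing the state of the cells in $A$, and using monotonicity in the second line, we find
\begin{eqnarray}
P(A\hbox{ solid},\,A'\hbox{ molten})&\le&Z(A)/g^{|A|},\nonumber\\
P(A\hbox{ molten},\,A'\hbox{ solid})&\le&g^{|A|}Z(A')/Z(A'\cup A).\label{small}
\end{eqnarray}
By (\ref{rank}), both are $O(T^{3/2})$ for a single cell. They are at most $C_AT^2$ for $|A|\ge2$, since some $N_i$ is then at least two.

Large interfaces require a different argument. For later use we {\em mark} each cell with probability $T^2$, independently of everything else. A {\em seed} is a cell that is marked or has a nearest neighbor in the opposite state. A {\em contour} is a connected component of the $r$-neighborhood of the seeds, with diagonal contacts allowed. Components of complements are always taken with nearest-neighbor contacts. The {\em hull} of a contour is the contour together with the bounded components of its complement. Distinct hulls are nested or disjoint.

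In each component of the complement of a contour, the cells at distance one from the contour form a {\em rim}. Rims are nearest-neighbor connected \cite{timar} and meet no contour. All cells within distance $r$ of a rim are therefore unmarked and in one state. In particular, if a cell of a hull is marked or differs in state from the outer rim, its $r$-neighborhood lies in the hull.

We claim that there are constants $R,\kappa>0$ such that
\begin{equation}
P(x\hbox{ lies in a contour of diameter}\ge N)\le(CT^{\kappa/2})^N,\qquad N\ge R.\label{peierls}
\end{equation}
We work in $\Lambda$, with the cells outside solid and unmarked. Enlarge $\Lambda$ by $3r+R$ layers and unpin all sites. This changes the weights by factors $e^{o(|\Lambda|)}$. Here and below, $o(|\Lambda|)$ may depend on $T$ but is uniform in the configuration.

Let $\Gamma_0$ be the union of the contours of diameter at least $N$. The rims of these contours that lie in one component of $\Z^3\setminus\Gamma_0$ have a common state. Indeed, no smaller contour encloses them, and a path between them can be led around the smaller contours along their outer rims. Add to $\Gamma_0$ the components of diameter less than $R$, and call the result $\Gamma$. Then $|\Gamma|\le C_R|\Gamma_0|$. Each remaining rim has at least $R$ cells, so their number $K$ obeys
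\begin{equation}
K\le26|\Gamma_0|/R.\label{K}
\end{equation}

Fix $\Gamma_0$ and the division of $\Gamma$ into solid cells $\Gamma_s$ and molten cells $\Gamma_m$. Let $U_s$ and $U_m$ be the unions of the remaining components with solid and with molten rims, restricted to the enlarged cube. Put $A=U_s\cup\Gamma_s$. A path from $U_m$ to $A$ crosses a molten rim and then reaches a solid cell, so these two sets share no site. By (\ref{vol}) and $g\le e^p$, the total weight is at most
\begin{equation}
g^{|\Gamma_m|}{\cal Z}(U_m)\,I\le e^{p(|\Lambda|-|A|)+o(|\Lambda|)}I.\label{split}
\end{equation}
Here $I$ is the integral for the cells of $A$. It has the factor $W_x$ on $\Gamma_s$ and within distance $r$ of the solid rims, and $g+W_x$ elsewhere.

To estimate $I$, let $V$ be the set of sites all of whose cells lie in $U_s$. We form a list of integer linear forms that involve no site of $V$. It contains the strains of the cells of $\Gamma_s$. For each cell $x$ of a solid rim, it also contains a basis of the forms that vanish on rigid motions and involve only sites outside $V$ within distance $2d+2$ of $x$. By (\ref{rigid}), we may choose these to be integer combinations, with bounded coefficients, of the strains of solid cells within distance $r$ of $x$. Let ${\cal F}$ be a maximal independent sublist. Then
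\begin{equation}
\rk A\le|{\cal F}|+3|V|+6K+o(|\Lambda|).\label{count}
\end{equation}
Indeed, suppose that ${\cal F}$ vanishes. Near each cell of a solid rim, the sites outside $V$ then move rigidly. The motions for neighboring rim cells agree, because they coincide on a tetrahedron of the contour. Six conditions per rim set them to zero. If also $u=0$ on $V$ and near the boundary of the cube, all sites of $U_s$ are at rest, and all of $A$ is unstrained.

Write $\|\cdot\|$ for the distance to the nearest integer. In the measure defined by $I$, (\ref{G}) applied for each $\omega$ gives $\langle\|f\|^2\rangle\le CT$ for $f\in{\cal F}$. Jensen's inequality and $W_x\le g+W_x$ therefore yield
\begin{equation}
I\le e^{C|{\cal F}|}\int du\prod_{f\in{\cal F}}e^{-\|f\|^2/T}\prod_{x\in A}(g+W_x)
\le(CT)^{|{\cal F}|/2}\,W_*^{|A|}\,Y(V).\label{I}
\end{equation}
In the last step we first integrated over $V$. The result has nonnegative Fourier coefficients in the other displacements, so it is largest when they vanish. We then used that independent integer forms are independent and uniform modulo one.

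Now $W_*\le CT^{-3/2}e^p$, because $p\ge s_0$. Also $|{\cal F}|\le C|\Gamma|$ and $0\le|A|-|V|\le C|\Gamma|+o(|\Lambda|)$. Combining (\ref{vol}), (\ref{rank}) and (\ref{split})--(\ref{I}), the probability of the fixed data is at most
\[
e^{o(|\Lambda|)}C^{|\Gamma|}\,T^{(|{\cal F}|+3|V|-3|A|)/2}
\le e^{o(|\Lambda|)}C^{|\Gamma|}\,T^{\max_iN_i(A)-3K}.
\]
Each unmarked seed in $\Gamma_0$ touches a boundary face of $A$, so there are at most $12\max_iN_i(A)$ of them. Each mark costs a further factor $T^2$. There are at least $|\Gamma_0|/(2r+1)^3$ seeds, so together they supply $T^{\kappa|\Gamma_0|}$ with $\kappa=1/[12(2r+1)^3]$. Fix $R=156/\kappa$, so that $3K\le\kappa|\Gamma_0|/2$ by (\ref{K}). Summing over the states and marks bounds the probability of $\Gamma_0$ by $e^{o(|\Lambda|)}(CT^{\kappa/2})^{|\Gamma_0|}$. There are at most $C^j$ connected sets of $j$ cells through a given cell, and hence
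\[
\langle|\Gamma_0|\rangle\le\log\langle e^{|\Gamma_0|}\rangle\le(CT^{\kappa/2})^N|\Lambda|+o(|\Lambda|).
\]
The event in (\ref{peierls}) is local, and by monotonicity local probabilities converge to $P$ uniformly far from the boundary. Dividing by $|\Lambda|$ proves (\ref{peierls}).

Contours above a fixed diameter thus have total probability $O(T^2)$, even when weighted by a power of the diameter. A smaller contour contains a mark, or else its hull contains one of finitely many patterns covered by (\ref{small}). Writing $B_F$ for the bounding box of a hull $F$, we get for each fixed $j$
\begin{equation}
\Big\langle\sum_{F:\,x\in B_F}(\diam F)^j\Big\rangle\le C_jT^{3/2}.\label{box}
\end{equation}
Almost surely each cell lies in finitely many hulls. The cells outside all hulls have a common state, since paths between them can again be led along outer rims. We call them the {\em sea}. By mixing, the state of the sea is not random. At every point of the window, either the sea is solid and $\rho\ge1-CT^{3/2}$, or it is molten and $\rho\le CT^{3/2}$.

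In a molten sea, each cluster of solid cells joined by common sites stays inside one hull. A cluster that does not reach the pinned sites can be translated freely. Hence all $m_G$ vanish.

We next show that a solid sea is ordered in spite of its holes, dislocations and disclinations. We split a self-energy off the elastic energy, as in Ref.~\cite{fs}. We then compare with a diluted model, in the spirit of the use of Wells' inequality in Ref.~\cite{dg}. By monotonicity we obtain a lower bound on $m_G$ if we draw $\omega$ from $P$, restrict it to $\Lambda$, keep only the basic strains, and set $Q=1$.

Given $\omega$, the strain $X$ has the weight $e^{-|X|^2/2T}$ on a closed subgroup ${\cal X}$ of $\R^{6|\omega|}$. Extend $X$ by zero off $\omega$. Then $n=Du-X$ has finite support and is integer except on molten cells. Let $\eta_j$ be those defect numbers of $X$ that involve some cell of $\Lambda$ but no molten cell. They are integers. We may write $\frac12|X|^2=E'(X)+c\sum_j\eta_j^2$ with $E'\ge\frac14|X|^2$. With $z=e^{-c/T}$, the weight becomes
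\begin{equation}
\nu(X)\prod_j\phi(\eta_j),\qquad
\nu=e^{-E'/T}\prod_j[\delta(\eta_j)+4z],\qquad
\phi(\eta)=\frac{z^{\eta^2}}{\delta(\eta)+4z},
\end{equation}
where $\delta$ is the Kronecker symbol. For small $z$ we have $\phi(0)>\sum_{\eta\ne0}\phi(\eta)$, so $\prod_j\phi(\eta_j)$ is a positive superposition of cosines.

Under $\nu$, any two cosines have nonnegative covariance, by Ginibre's duplication \cite{ginibre}. Write two copies of $X$ as $a\pm a'$, with $a,a'\in{\cal X}/2$ and $a-a'\in{\cal X}$. The covariance of $\cos(t,X)$ and $\cos(t',X)$ is a positive multiple of the quadratic form with kernel $1_{a-a'\in{\cal X}}\,\nu(a+a')\nu(a-a')$, evaluated on $\sin(t,a)\sin(t',a)$. This kernel is a product of positive semidefinite kernels. The indicator is that of an equivalence relation, and the Gaussian factorizes. Each $j$ contributes
\[
\delta(y)\delta(y')+4z[\delta(y-y')+\delta(y+y')]+16z^2,\qquad y=\eta_j(a),\quad y'=\eta_j(a').
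\]
Dropping the factors $\phi$ can therefore only lower the average of a cosine.

Expanding $\nu$ gives a random set $J$, namely the indices that take the factor $4z$. Given $J$, the strain is Gaussian on the subgroup where $\eta_j=0$ for all $j\notin J$. Adding $j$ to $J$ divides the Gaussian mass by the probability that $\eta_j=0$, which is at least $\frac12$ by (\ref{G}). Thus $j\in J$ has conditional probability at most $8z$. There are six defect numbers per cell and $48z\le T^2$, so we can couple $J$ to lie within the marks.

Then $\inc X$ is supported at the marks and within distance two of molten cells. It splits into separated pieces, one in each maximal hull $F$, and each piece is divergence-free. By (ii), the piece in $F$ equals $\inc\chi_F$, where $\chi_F$ is supported in $B_F$, is linear in $X$, and obeys $|\chi_F|\le C(\diam F)^C|1_FX|$. By (i),
\begin{equation}
X-\sum_F\chi_F=Dv
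\end{equation}
for a real field $v$ of finite support.

This field agrees with $u$ modulo one outside the boxes. To check this, let $h_F$ be the restriction of $n$ to the molten cells of $F$. The field $n-\sum h_F$ is integer, and its defect density is $-\sum\inc(\chi_F+h_F)$, with terms of disjoint supports. By (i) over $\R/\Z$, we have $\chi_F+h_F\equiv Dw_F$ with $w_F$ supported in $B_F$. Hence $D(u-v)=n+\sum\chi_F\equiv D\sum w_F$. The diagonal components, summed from infinity, give $u\equiv v+\sum w_F$.

Let $\tau$ be the stress field with Fourier transform $D(D^\dagger D)^{-1}G$, so that $(\tau,Dv)=G\cdot v(0)$. Since $D^\dagger D\ge c|k|^2$ and the dimension is three, $|\tau|\le C|G|$. If the origin lies in no $B_F$, then
\begin{equation}
G\cdot u(0)\equiv\Psi(X)=(\tau,X)-\sum_F(\tau,\chi_F)\pmod 1.\label{lift}
\end{equation}
The hulls are disjoint, so the Cauchy--Schwarz inequality and (\ref{G}) give
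\[
\langle\Psi^2\rangle\le CT\Big[|\tau|^2+\sum_F(\diam F)^C|1_{B_F}\tau|^2\Big].
\]
We bound the cosine below by $1-2\pi^2\Psi^2$, or by $-1$ if the origin lies in a box. Averaging with (\ref{box}) gives
\begin{equation}
m_G\ge1-C|G|^2T.\label{order}
\end{equation}
We have treated $G\cdot u(0)$ modulo one as a function of $X$. If it is not one for some $\omega$, then (\ref{lift}) with $X=0$ shows that the origin lies in a box for every choice of marks. For such $\omega$ only the bound $-1$ was used.

We can now finish (A). For $g=0$ the only seeds are the independent marks. Then (\ref{box}) is the usual bound for subcritical percolation, and (\ref{order}) holds with a constant independent of $Q$. For $T\ge Cq_+$, (\ref{W}) shows that $W_x$ is uniformly close to one. Split it into $\min W$ and $W_x-\min W$. Given $u$, the cells choose the second term independently, each with probability at most $1-\min W/\max W$. These cells do not percolate, their clusters translate freely, and $m_G=0$. This proves (\ref{A}).

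It remains to locate the transition at large $g$. All cells of $\Lambda$ are solid with probability $e^{(s-p)|\Lambda|+o(|\Lambda|)}$, and all are molten with probability $(ge^{-p})^{|\Lambda|}e^{o(|\Lambda|)}$. The FKG inequality bounds these below by products of single-cell probabilities. Together with $Z(\omega)\ge1$, this gives
\begin{equation}
\rho\,e^p\le e^s,\qquad(1-\rho)e^p\le g,\qquad e^p\ge\max(e^s,1+g).\label{fkg}
\end{equation}
In view of (\ref{ss0}), a solid sea requires $ge^{-s_0}\le1+CT^{3/2}$, and a molten sea requires $ge^{-s_0}\ge1-CT^{3/2}$. The sea is thus solid at the cold end of the window and molten at the hot end. Since $\rho$ is monotone in $T$, it changes exactly once. Both inequalities hold at the point of change, as we see by approaching it from either side. By (\ref{order}) this point is $T_m$, and the first formula of (\ref{B}) follows. Monotonicity in $g$ and $T$ extends the statements about $m_G$ beyond the window.

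For the latent heat, note that (\ref{fkg}) implies $p=\max(s_0,\log g)+O(T^{3/2})$ in the window. By the stress representation, $p$ is jointly convex in $T$ and $\log g$. Wherever $\partial_Tp$ exists, $(\partial_Tp,1-\rho)$ is a limit of finite-volume gradients and hence a subgradient. Put $\theta=(M-3)/2$ and move to $T(1+t)$ and $g(1+t)^{-\theta}$, which keeps $ge^{-s_0}$ fixed. Convexity gives
\[
t\,T\partial_Tp\le-\rho\,\theta\log(1+t)+CT^{3/2}.
\]
Taking $t=\pm T^{3/4}$ yields $T\partial_Tp=-\theta\rho+O(T^{3/4})$. The free energy is $-Tp$ plus a smooth term, so $\Delta S$ is the jump of $T\partial_Tp$. This completes (B).

Finally let $M=6$. The first correction comes from single solid cells in the melt and single molten cells in the crystal. A tetrahedron carries no self-stress, so $Z(\{0\})=1$. In a molten sea, (\ref{small}) and (\ref{peierls}) therefore give
\begin{equation}
\rho\le1/g+O(T^2).\label{melt}
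\end{equation}

For a hole, consider a solid cube of radius $L$, free or clamped, with its central cell removed. By translates of (\ref{inc}), each strain of that cell is an integer combination of the strains of the others. As $T\to0$ these become Gaussian, up to exponentially small terms. Let $T\Sigma'_L$ and $T\Sigma_L$ be the harmonic covariances of the central strain without and with the central cell. Then $1-Q\Sigma_L=(1+Q\Sigma'_L)^{-1}$, and
\[
\langle W_0\rangle=[1+o(1)]\det(Q/2\pi T)^{1/2}\det(1-Q\Sigma_L)^{1/2}.
\]
As $L\to\infty$, the clamped covariance becomes the projection, in the metric $Q$, onto the closed span of the strains of finitely supported displacements. The free covariance becomes the projection onto the fields annihilated by all finitely supported self-stresses. These spaces coincide, because the kernel of $\inc$ is the range of $D(k)$ for almost every $k$. Both versions of $\Sigma_L$ thus tend to $\Sigma$. Also $\det(1-Q\Sigma)>0$, because $\Sigma_L'$ stays bounded. Near $T_m$, the odds $g/\langle W_0\rangle$ for a hole are consequently $[\zeta+o(1)]/g$, where first $g\to\infty$ and then $L\to\infty$.

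The clamped cube bounds $\langle W_x\rangle_\omega$ above for every $\omega$. Removing cells one at a time from the fully solid state gives
\begin{equation}
e^p\ge e^s\big[1+\zeta/g-o(1/g)\big].\label{holes}
\end{equation}
The free cube bounds the probability of an isolated hole from above. In a solid sea, two holes within distance $L$ have probability at most $C_LT^2$. This follows from (\ref{peierls}) and from (\ref{small}), applied to the molten cells in their maximal hulls. Hence, in a solid sea,
\begin{equation}
1-\rho\le\zeta/g+o(1/g).\label{cryst}
\end{equation}
Approaching $T_m$ from below, (\ref{fkg}) and (\ref{cryst}) give $e^s\ge(1+g)\rho\ge1+g-\zeta-o(1)$. Approaching from above, (\ref{fkg}), (\ref{melt}) and (\ref{holes}) give $e^s\le1+g-\zeta+o(1)$. With (\ref{ss0}) we arrive at the melting relation
\[
(T_0/T_m)^{3/2}=1+g-\zeta+o(1),
\]
which is (\ref{C}). The intersection formula gives the terms $g$ and $1$ correctly. It misses the term $\zeta$, by which molten cells stabilize the crystal. Like $\ell$, this term is fixed by the harmonic lattice alone. Table 1 collects the results for the three cells.

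\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
Cell & $M$ & $T_m/T_0$ & Relative error & $\Delta S$\\ \hline
Tetrahedron, any Bravais lattice & 6 & $(1+g-\zeta)^{-2/3}$ & $o(g^{-1})$ & $3/2$\\
bcc links of Ref.~\cite{kj} & 10 & $g^{-2/7}$ & $O(g^{-3/7})$ & $7/2$\\
fcc links of Ref.~\cite{kj} & 21 & $g^{-1/9}$ & $O(g^{-1/6})$ & $9$\\ \hline
\end{tabular}
\end{center}

Table 1. Melting temperatures and limiting entropies of fusion per site, in units of $k_B$, for large $g$ and any positive definite $Q$.
\medskip

The proof gives no useful numerical threshold for $g$, and we have made no new comparison with experiment. At $g=0$ we have established the melting transition and its energy scale. Whether it is of first order there remains to be proved.

\end{document}
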